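\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\gb}{\bar g}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\Mss}{\mathfrak{M}^{\mathrm{ss}}}
\newcommand{\Minj}{\mathfrak{M}^{\mathrm{inj}}}
\DeclareMathOperator{\Hom}{Hom}
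\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Surface group representations in $\U(p,q)$]{The sharp homotopy range for surface group representations in $\U(p,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the space of representations of a closed surface group in $\U(p,q)$ with the space of maps from the surface to $B\U(p,q)$. For $\min\{p,q\}\ge2$ we locate the first degree in which their homotopy groups differ, with an error of at most $2(p+q)$, for every genus $g\ge2$ and every Toledo invariant. No coprimality is assumed. We find this degree exactly on several ranges of the invariants. The lower bounds come from stratifications of the singular stack of $\U(p,q)$-Higgs bundles, and the upper bounds from explicit relations in its cohomology.
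\end{abstract}

\maketitle

\section{Introduction}

A representation of the fundamental group of a surface is a bundle together with a flat connection. Forgetting the connection leaves a topological object, and such objects form a mapping space whose homotopy groups are easy to write down. To count the connected components of the space of representations is to ask how much has been forgotten in degree zero. Here we ask the same question in all degrees for the group $\U(p,q)$, and look for the first degree in which something is lost.

Let $X$ be a closed oriented surface of genus $g\ge2$. A $\U(p,q)$-bundle on $X$ splits topologically as $V\oplus W$, with ranks $p,q$ and degrees $a,b$. The holonomies of its connections with constant central curvature are representations of a central extension of $\pi_1X$, and of $\pi_1X$ itself if $a+b=0$. We write $\Hom(a,b)$ for the space of all of them, semisimple or not. Its quotient by conjugation is the moduli space $\mathcal M(a,b)$ of polystable $\U(p,q)$-Higgs bundles. The Toledo invariant $\tau=2(qa-pb)/(p+q)$ satisfies $|\tau|\le\tau_M=\min\{p,q\}(2g-2)$.

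Passing to the underlying bundle defines a map
\begin{equation}\label{eq:map}
\Hom(a,b)\longrightarrow\Map_*(X,B\U(p,q))_{(a,b)} .
\end{equation}
Let $\kappa$ be the first degree in which its relative homotopy is non-trivial. Thus \eqref{eq:map} is bijective on $\pi_k$ for $k\le\kappa-2$ and surjective on $\pi_{\kappa-1}$. Equivalently, the space of connections with constant central curvature on the given bundle is $(\kappa-2)$-connected and not $(\kappa-1)$-connected.

Degree zero is the subject of the paper \cite{BGG1} of Bradlow, Garc\'\i a-Prada and Gothen. They proved that the stable locus in $\mathcal M(a,b)$ has connected closure, and that $\mathcal M(a,b)$ is connected when $p+q$ and $a+b$ are coprime. With Heinloth they later removed the coprimality assumption \cite{BGGH}. The work closest to ours is \cite{BGG2}, where higher homotopy groups are computed in coprime cases. It compares the moduli space with the minima of a Morse function in degrees at most $2g-4$. The cohomology for $\U(2,1)$ was studied in \cite{Go,WW}, and point counts over finite fields for general $(p,q)$ are given in \cite{MS}. For the compact group $\U(n)$, the analogue of \eqref{eq:map} is treated in \cite{DU,Ra}.

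We assume that the real rank is at least two. After interchanging $V$ and $W$ and dualizing if necessary, we have $2\le p\le q$ and $0\le\tau\le\tau_M$. Put
\[
\gb=g-1,\qquad n=p+q,\qquad r=q-p,\qquad \mu=\frac{a+b}{n},\qquad \delta=\tau_M-\tau .
\]

\begin{theoremA}[Theorem \ref{thm:A}]
Let
\[
\kappa_0=\begin{cases}\max\{\delta,\ 2\delta-2\gb\}&\text{if }p=q,\\
2\min\{r\delta,\ \delta+(r-1)\gb,\ 4(p-1)\gb\}&\text{if }p<q.\end{cases}
\]
Then $\kappa_0\le\kappa\le\kappa_0+2n$.
\end{theoremA}

The error is independent of the genus, so this gives the growth of $\kappa$ with $g$ across the whole Milnor--Wood interval. The last entry in the minimum shows that $\kappa$ stays bounded as $q\to\infty$.

\begin{theoremB}[Theorem \ref{thm:B}]
The exact value of $\kappa$ is as follows.
\begin{itemize}
\item[$(1)$] If $p=q$ and $\delta<2\gb$, then $\kappa=\delta+1$.
\item[$(2)$] If $p<q$ and $\delta<2\gb$, then $\kappa=2\min\{m,\,4(p-1)\gb\}$, where
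\[
m=\min_{1\le j\le r}\bigl\{j(\delta+(r-j)\gb)+r(j\mu+1-\lceil j\mu\rceil)\bigr\}.
\]
Here we exclude the case where $g=p=2$ and $a$ is even.
\item[$(3)$] If $\delta\ge2\gb$ and $2(p-2)\gb+2<\tau\le(q-3p+3)\gb$, with $\tau>4$ when $p=2$, then $\kappa=8(p-1)\gb$.
\item[$(4)$] Suppose that $p<q\le g$, that $\mu\notin\Z$ and that $q/2\le\tau\le2(p-1)\gb-q$. Let
\[
A_1=(n-1)\gb-\tau+r(\mu-\lfloor\mu\rfloor)+p-1 .
\]
If $A_1\le4(p-1)\gb$, then $\kappa=2A_1$.
\end{itemize}
\end{theoremB}

For $\U(2,q)$ with $q\ge5$, parts (2) and (3) cover every $\tau>4$. For $p<q\le3p-4$ the last hypothesis in (4) is automatic. If also $g\ge q$ and $\mu\notin\Z$, then (2) and (4) cover all $\tau$ outside two intervals of length at most $q$. Part (4) also shows that an error term of order $n$ in Theorem A is really present. Outside the listed ranges we have not determined $\kappa$ exactly. In particular, for $p=q$ and $\delta\ge2\gb$ we have only Theorem A.

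The paper is organized as follows. Section \ref{sec:higgs} translates the problem to the stack of Higgs bundles. In Section \ref{sec:strata} we estimate the effect of removing a stratum from this singular stack. The usual Harder--Narasimhan strata can have negative expected codimension, so this estimate alone is not enough. The missing global ingredient is given in Section \ref{sec:triples}: for $p<q$, requiring the component $V\to W\otimes K$ of the Higgs field to be injective does not change the homotopy type. Sections \ref{sec:lower} and \ref{sec:upper} contain the lower and upper bounds, and Section \ref{sec:main} combines them.

\section{Representations and Higgs bundles}\label{sec:higgs}

\subsection{Connectivity}
For a map $f$, let $\kappa(f)\ge0$ be the largest $k$ such that $f$ is $(k-1)$-connected. For composable maps we have
\begin{equation}\label{eq:three}
\begin{gathered}
\kappa(f_2f_1)\ge\min\{\kappa(f_1),\kappa(f_2)\},\qquad
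\kappa(f_2)\ge\min\{\kappa(f_2f_1),\kappa(f_1)\},\\
\kappa(f_1)\ge\min\{\kappa(f_2f_1),\kappa(f_2)-1\}.
\end{gathered}
\end{equation}
If $f^*$ kills a non-zero cohomology class of degree $k$, then $\kappa(f)\le k$.

The homotopy type of a complex algebraic stack is the homotopy colimit of the \v Cech nerve of a smooth atlas \cite{No}. For a quotient stack it is the Borel construction. Removing a closed substack of codimension at least $h$ from a \emph{smooth} stack gives an inclusion with $\kappa\ge2h$.

\subsection{The stack of $\U(p,q)$-Higgs bundles}
Fix a complex structure on $X$, with canonical bundle $K$. A Higgs bundle $E=(V,W,\beta,\gamma)$ consists of vector bundles and maps $\beta\colon W\to VK$ and $\gamma\colon V\to WK$. A subobject is a pair of subsheaves preserved by $\beta$ and $\gamma$. We regard $\coker\gamma$ as a quotient of $W$ and $\coker\beta$ as a quotient of $V$, and we put $\theta=\beta\gamma\colon V\to VK^2$.

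Let $\fM$ be the stack of all Higgs bundles of type $(p,q,a,b)$, and $\Mss$ its semistable part. Scaling $\beta$ and $\gamma$ contracts $\fM$ onto $\fB=\Bun_p^a\times\Bun_q^b$. By \cite{AB}, $\fB$ has the homotopy type of $\Map(X,BH)_{(a,b)}$, where $H=\U(p)\times\U(q)$.

Given $\sigma\in\R$, put
\[
d(F)=\deg F-\sigma\rk F,\qquad t(E)=d(V)-d(W).
\]
We write $F\le0$ if $d\le0$ on all subsheaves of $F$, and $F\ge0$ if $d\ge0$ on all quotients. Unless otherwise stated $\sigma=\mu$, in which case $t=\tau$ and $d(V)=\tau/2$.

The groups $\Ext^i(E',E'')$ are the hypercohomology groups of
\[
\Hom(V',V'')\oplus\Hom(W',W'')\longrightarrow\bigl(\Hom(V',W'')\oplus\Hom(W',V'')\bigr)\otimes K
\]
(see \cite{GK}). We mark the invariants of $E'$ and $E''$ with primes. If $r=r'+r''$ and $t=t'+t''$, then Riemann--Roch gives
\begin{equation}\label{eq:chi}
-\chi(E',E'')=\gb n'n''-r''t'+r't''=\gb n'n''-rt'+r't .
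\end{equation}

The following is the Milnor--Wood inequality in the form used in \cite{BGG1}.

\begin{lemma}\label{lem:MW}
If $\ker\gamma\le0$ and $\coker\gamma\ge0$, then $t\le2\gb\rk\gamma$. If $\ker\beta\le0$ and $\coker\beta\ge0$, then $-t\le2\gb\rk\beta$.
\end{lemma}
\begin{proof}
We have $t=d(\ker\gamma)-d(\coker\gamma)+2\gb\rk\gamma$, and symmetrically for $\beta$.
\end{proof}

\subsection{Comparison with representations}

\begin{proposition}\label{prop:compare}
$\kappa=\kappa(\Mss\to\fB)$.
\end{proposition}
\begin{proof}
Write $\Mss=[R/H^\C]$, where $R$ parameterizes semistable Higgs bundles framed at a point. Let $\mathcal S$ be the space of solutions to Hitchin's equations modulo based gauge transformations. It maps $H$-equivariantly to $R$ and to $\Hom(a,b)$, and all three spaces have quotient $\mathcal M(a,b)$; see \cite{Si} and \cite[\S3]{BGG1}. These maps are compatible with the classifying maps to $\Map_*(X,BH)$. Moreover $R\to\Map_*(X,BH)$ is the map induced by $\Mss\to\fB$ on the fibres over $BH$. It therefore suffices to show that $f\colon\mathcal S\to Z$ is a weak equivalence for $Z=R$ and for $Z=\Hom(a,b)$.

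Let $x\in\mathcal S$. Its stabilizer is a maximal compact subgroup of the stabilizer of $f(x)$. Hence $Hx$ maps by a homotopy equivalence to the closed orbit through $f(x)$. By the Kempf--Ness retraction \cite{Sch,RS}, the point $[x]$ has arbitrarily small neighbourhoods $O$ such that the preimage $Z_O$ retracts by deformation onto this closed orbit.

The space $\mathcal S$ is locally real analytic and is proper over $\mathcal M(a,b)$. So for a smaller neighbourhood $O'$, the preimage $\mathcal S_{O'}$ can be deformed into $Hx$ inside $\mathcal S_O$. It follows that every relative homotopy class of $\mathcal S_{O'}\to Z_{O'}$ becomes trivial over $O$. Given any relative class of $f$, triangulate the disc finely and use this property to deform one skeleton after another into $\mathcal S$, as in \cite{Sm}. Thus the class is trivial.
\end{proof}

\section{Removing strata}\label{sec:strata}

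This section is a homotopical version of hyperbolic localization \cite{Br}. The strata are $\Theta$-strata in the sense of \cite{HL}, and charts of the kind used below appear in \cite{AHH}.

\subsection{The local model}
Let $Y$ be an affine scheme of finite type with a $\C^*$-action and fixed locus $Y^0$. Let $Y^+$ and $Y^-$ consist of the points $y$ for which $z\cdot y$ has a limit as $z\to0$ and $z\to\infty$ respectively.

\begin{lemma}\label{lem:local}
Suppose that the fibres of $Y^-\to Y^0$ are smooth of dimension at least $h\ge1$. Then $\kappa(Y\setminus Y^+\to Y)\ge2h$. Moreover $(Y^-,Y^-\setminus Y^0)\to(Y,Y\setminus Y^+)$ is an isomorphism on cohomology with local coefficients.
\end{lemma}
\begin{proof}
Embed $Y$ in a representation with weights $w_j$, and let $\phi=\sum w_j|v_j|^2$. This function increases strictly along the non-trivial orbits of $\R_{>0}$, and it is unbounded below precisely on the orbits outside $Y^+$. So $Y\setminus Y^+$ retracts by deformation onto $\Lambda=Y\cap\phi^{-1}(-1)$. Moving along the same orbits gives the Kempf--Ness deformation retraction $\rho$ of $Y$ onto $Y\cap\phi^{-1}(0)$ \cite{Sch}.

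The map $\rho|_\Lambda$ is proper, because $\rho$ preserves the invariant polynomials, and these together with $\phi$ define a proper map. Its fibre over a point outside $Y^0$ is a single point. Its fibre over a point of $Y^0$ is the link of the corresponding fibre of $Y^-$. The latter is smooth and contracted by $\C^*$, hence a vector space, so the link is a sphere of dimension at least $2h-1$.

Smale's theorem \cite{Sm} says that a proper surjection of locally compact, locally contractible, separable metric spaces with locally contractible $(k-1)$-connected fibres is $k$-connected. This gives the first statement. The second follows by proper base change, since $\rho|_\Lambda$ is a homeomorphism away from $Y^0$, and over $Y^0$ it is a model for $Y^-\setminus Y^0\to Y^-$.
\end{proof}

\subsection{Canonical subobjects}

\begin{definition}
A \emph{rule} is an additive function $\lambda$ of ranks and degrees, with values in a lexicographically ordered $\R^k$, with the following property. On the subobjects of any Higgs bundle $E$ it attains its maximum at a unique $E'$, and $E''=E/E'$ is locally free.
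\end{definition}

We use six rules. In the list, ``factors'' means Harder--Narasimhan factors.
\begin{itemize}
\item $\lambda_1=(d(V)+d(W),-\rk V-\rk W)$. Here $E'$ consists of the factors of $E$ with $d>0$.
\item $\lambda_2=(d(V),\rk V,-\rk W,d(W))$. Here $V'$ consists of the factors of $(V,\theta)$ with $d\ge0$, and $W'$ is the saturation of $\gamma(V')K^{-1}$.
\item $\lambda_3=(-\rk W,\rk V,d(V))$. Here $E'=(\ker\gamma,0)$.
\item $\lambda_4=(\rk V,d(V),d(W),\rk W)$. Here $E''=(0,W'')$, where $W''$ consists of the factors of $\coker\gamma$ with $d<0$.
\item $\lambda_5=(-\rk W,d(V),\rk V)$. Here $E'=(V',0)$, where $V'$ consists of the factors of $\ker\gamma$ with $d\ge0$.
\item $\lambda_6=(\rk V,d(V),d(W),-\rk W)$. This is $\lambda_4$ with $d\le0$ in place of $d<0$.
\end{itemize}

By uniqueness, $\lambda>0$ on non-zero quotients of $E'$ and $\lambda<0$ on non-zero subobjects of $E''$. Hence $\Hom(E',E'')=0$, and $E'$ is also the canonical subobject of $E'\oplus E''$.

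In a family of finite type the canonical subobjects have finitely many numerical classes, by Grothendieck's boundedness lemma. Having a subobject of a given class is a closed condition. Thus $\lambda(E')$ is upper semicontinuous. A \emph{stratum} is the locus where $E'$ has a given class.

Let $\fY\subset\fM$ be an open substack on which the values $\lambda(E')$ are well ordered, and let $\fY_0\subset\fY$ correspond to an initial segment of these values. In all our applications each entry of $\lambda(E')$ is bounded below once the earlier entries are fixed (for $\lambda_2$ and $\lambda_3$, by Lemma \ref{lem:MW}), so the values are well ordered.

For a stratum in $\fY\setminus\fY_0$, let $Z$ be the stack of the pairs $(E',E'')$ which occur. Let $Z^\sharp\to Z$ parameterize the non-zero elements of $\Ext^2(E',E'')^*$.

\begin{proposition}\label{prop:remove}
Suppose that for every $E\in\fY\setminus\fY_0$ we have $E'\oplus E''\in\fY$ and $-\chi(E',E'')\ge h\ge1$.
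\begin{itemize}
\item[$(1)$] $\kappa(\fY_0\to\fY)\ge2h$.
\item[$(2)$] If $h\ge2$ and $-2\chi(E',E'')+\kappa(Z^\sharp\to Z)\ge N$ for every stratum, then $\kappa(\fY_0\to\fY)\ge N$.
\end{itemize}
\end{proposition}
\begin{proof}
By transfinite induction we may assume that $\fY\setminus\fY_0$ is a single stratum $S$, on which $\lambda(E')$ is maximal. Then $S$ consists of all points of $\fY$ that have a subobject of the given class.

\emph{Charts.} Let $E=E'\oplus E''\in S$, and let $\C^*$ act on it by scaling $E'$. The groups $\Ext^i(E,E)$ have weights $1,0,-1$, and the part of weight $-1$ is $\Ext^i(E',E'')$. By \cite[Theorem 1.1]{AHR} there are an affine $\C^*$-scheme $Y$, a fixed point $y$, and a smooth map $[Y/\C^*]\to\fY$ sending $y$ to $E$, such that the fibre of $Y\to\fY$ over $E$ is $\Aut(E)$. The relative tangent space at $y$ has no negative weights, since $\Hom(E',E'')=0$.

The relative Quot scheme of subobjects of the given class is proper over $Y$, and its non-empty fibres are reduced points. So it is a closed subscheme $Y_S\subset Y$. Its tangent vectors at $y$ have zero component in $\Ext^1(E',E'')$, so its tangent space has no negative weights. After inverting an invariant function not vanishing at $y$, we may therefore assume that $Y_S\subset Y^+$, and also that $Y^0$ is connected. The fixed points then represent direct sums with the same classes as $E'\oplus E''$. The points of $Y^+$ represent extensions with a subobject of the class of $E'$. Hence $Y^+$ is the preimage of $S$.

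\emph{Proof of (1).} Every point of $S$ specializes to a split one, so these charts cover an open neighbourhood of $S$. By excision we may replace $\fY$ by this neighbourhood. Let $Y'$ be a fibre product of charts over $\fY$. It is affine, because $\fM$ has affine diagonal, and we give it the diagonal action. Isomorphisms of Higgs bundles preserve canonical subobjects, so $(Y')^+$ is again the preimage of $S$.

Let $y'\in Y'$ be a fixed point, representing $E=E'\oplus E''$. Its formal neighbourhood is equivariantly the product of the Kuranishi space of $E$ with a linear space without negative weights. The Kuranishi space is the zero locus of an equivariant map $\Ext^1(E,E)\to\Ext^2(E,E)$ with no linear term. On $\Ext^1(E',E'')$ this map takes values in weights at most $-2$, so it vanishes there. The fibre of $(Y')^-$ over $y'$ is therefore isomorphic to $\Ext^1(E',E'')$, whose dimension is at least $-\chi(E',E'')$. So Lemma \ref{lem:local} applies to every term of the \v Cech nerve. Homotopy colimits preserve the connectivity of maps, and (1) follows.

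\emph{Proof of (2).} Let $\pi\colon\fK\to Z$ and $\pi^\vee\colon\fK^\vee\to Z$ be the linear spaces with fibres $\Ext^1(E',E'')$ and $\Ext^2(E',E'')^*$. The fixed loci $(Y')^0$ form the nerve of an atlas of $Z$, and $(Y')^-$ is the pull-back of $\fK$. Thus Lemma \ref{lem:local} gives
\[
H^*(\fY,\fY_0)\cong H^*(\fK,\fK\setminus Z)\cong H^*(Z,\pi_!\Z),
\]
and the same holds with local coefficients.

We now use the Fourier--Sato transform \cite[\S3.7]{KS}. On an open substack of finite type, represent $R\Hom(E',E'')$ by a map of vector bundles $e\colon R^1\to R^2$. Let $T\subset R^1\oplus(R^2)^*$ be defined by $\operatorname{Re}\langle ex,y\rangle\ge0$. A closed half-space has no compactly supported cohomology. Projecting to either summand, we find that the direct image with compact supports of $\Z_T$ on $Z$ equals both $\pi_!\Z[-2\rk R^2]$ and $\pi^\vee_!\Z[-2\rk R^1]$. The resulting isomorphism is unchanged by adding an acyclic summand to $R^\bullet$, so it is compatible with enlarging the open substack. With $\chi=\chi(E',E'')$ we obtain
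\[
H^i(\fY,\fY_0)\cong H^{i+2\chi}(\fK^\vee,\fK^\vee\setminus Z)\cong H^{i+2\chi}(Z,Z^\sharp).
\]
This vanishes for $i<N$, for all local coefficients. By (1) the inclusion is an isomorphism on $\pi_1$, and the relative Hurewicz theorem gives (2).
\end{proof}

\section{Injective triples}\label{sec:triples}

Let $\Minj\subset\fM$ be the open substack where $\gamma$ is injective as a map of sheaves. Scaling $\beta$ contracts it onto the stack of injective holomorphic triples $(V,W,\gamma)$. Our model for this section is the approximation of $\Bun_q$ by matrix divisors in \cite{BGL}. Related computations in the Grothendieck ring are in \cite{GHS}.

\begin{proposition}\label{prop:inj}
If $1\le p<q$, then $\Minj\to\fB$ is a weak equivalence. If $p=q$ and $\delta=2p\gb-a+b\ge0$, then $\kappa(\Minj\to\fB)\ge\max\{\delta+1,\,2\delta-2\gb\}$.
\end{proposition}

Let $V_0$ be a family of bundles of rank $k\le q$, parameterized by a smooth connected stack $T$ of finite type. Let $I(V_0)\to T$ be the stack of injections $V_0\to W$ with $W\in\Bun_q^b$. Put $Q=W/V_0$ and $e=\deg Q$. Then $I(V_0)$ is open in the vector bundle stack of extensions of $Q$ by $V_0$. So it is smooth over $T\times\Coh_{q-k}^e$, and its dimension is $\dim T+q^2\gb+\chi(V_0^*\otimes W)$.

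\begin{lemma}\label{lem:add}
Let $k<q$, and let $M$ be a line bundle of degree $\nu$. Then $\kappa\bigl(I(V_0\oplus M)\to I(V_0)\bigr)\to\infty$ as $\nu\to-\infty$.
\end{lemma}
\begin{proof}
For $\nu\ll0$ we have $H^1(M^{-1}V_0)=0$ on all of $T$. Then $H^1(M^{-1}W)$ is dual to $\Hom(Q'',MK)$, where $Q''$ is the quotient of $Q$ formed by its factors of slope at most $\nu+2\gb$. Suppose that $Q''$ has rank $s\ge1$ and degree $e''$, so $e''<0$. A semistable bundle of non-negative degree has $h^0\le\deg+\rk$. Therefore
\[
h^1(M^{-1}W)\le s(\nu+2\gb+1)-e''.
\]
The locus with these invariants has codimension $\gb s(q-k-s)+se-(q-k)e''$ in $I(V_0)$. This exceeds $h^1(M^{-1}W)$ by at least $e-\nu-2\gb-1$. So both the locus $Q''\ne0$ and its preimage in the smooth stack $I(V_0\oplus M)$ have codimension tending to infinity.

Where $Q''=0$, the spaces $\Hom(M,W)$ form a vector bundle, and they surject onto $\Hom(M,Q/\text{torsion})$. We obtain $I(V_0\oplus M)$ by removing the kernels of these surjections. If the torsion of $Q$ has length $l$, the kernel has codimension $e-l-(q-k)(\nu+\gb)$ in the fibre. This happens on a locus of codimension $(q-k)l\ge l$ in the base. So the removed set also has codimension tending to infinity.
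\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inj}]
If $V_0$ has rank $q$, then $I(V_0)\to T$ is a relative Quot scheme of torsion quotients of $V_0^*$. It is smooth and proper, and hence a fibre bundle. Consequently $\kappa(I(V_0)\to T\times\Bun_q^b)$ depends only on $e$. Apply Lemma \ref{lem:add} $q$ times, starting from $V_0=0$ over a point. This shows that the connectivity just considered tends to infinity with $e$.

Now let $V_0$ have rank $k<q$, and add $q-k$ very negative line bundles to obtain a family $V_0^+$ of rank $q$. The map $I(V_0^+)\to I(V_0)$ and its composite with $I(V_0)\to T\times\Bun^b_q$ can both be made as highly connected as we wish. By \eqref{eq:three}, the map $I(V_0)\to T\times\Bun_q^b$ is a weak equivalence. Taking $V_0=VK^{-1}$ and letting $T$ exhaust $\Bun_p^a$ proves the first statement.

For $p=q$ it is enough to treat one bundle $V_0$ with $e=\delta$. Choose $V_0=V_1\oplus M$ with $\rk V_1=p-1$ and $H^1(M^{-1}V_1)=0$. Since $I(V_1)\simeq\Bun_p^b$, we must study $I(V_0)\to I(V_1)$.

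Stratify $I(V_1)$ by the colength $l$ of $V_1$ in its saturation $\bar V_1\subset W$. The stratum has codimension $l$. It is a vector bundle stack over the product of a Quot scheme and $\Bun_1$, where the last factor records $W/\bar V_1$. Its preimage in $I(V_0)$ is empty if $l>\delta$. Otherwise the preimage is an affine bundle over the pull-back of $\Sym^{\delta-l}X\to\Bun_1$, which records the non-zero map $M\to W/\bar V_1$.

The map $I(V_0)\to I(V_1)$ is transverse to the strata. Indeed, the map from the tangent space to the normal space is
\[
\Ext^1(W/V_0,W)\longrightarrow\Ext^1(\bar V_1/V_1,W/\bar V_1),
\]
and it is surjective because $\bar V_1/V_1\to W/V_0$ is injective.

Put $\kappa_j=\max\{j+1,2j-2\gb\}$. Then $\kappa(\Sym^jX\to\Bun_1)\ge\kappa_j$. This follows from the Lefschetz theorem for $\Sym^jX\subset\Sym^{j+1}X$ and from the projective bundle structure for $j>2\gb$ (cf.\ \cite{Ma}). We have $2l+\kappa_{\delta-l}\ge\kappa_\delta$ for $l\le\delta$, and $2l\ge\kappa_\delta$ for $l>\delta$. The Gysin sequences now show that the relative homology of $I(V_0)\to I(V_1)$ vanishes below degree $\kappa_\delta$, for all local coefficients.

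This suffices if $\delta\le1$. If $\delta\ge2$, the open stratum of $I(V_0)$ has fundamental group $\pi_1(\Sym^\delta X)=\Z^{2g}$. This group surjects onto $\pi_1I(V_0)$ and maps isomorphically to $\pi_1\Bun_p^b$. So our map is an isomorphism on $\pi_1$, and the Hurewicz theorem applies.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Conditions on $\gamma$}
Let $\fV_\sigma\subset\fM$ be the open substack where $\ker\gamma\le0$ and $\coker\gamma\ge0$. It contains $\Mss$ when $\sigma=\mu$. For general $\sigma$ we put $\delta=2p\gb-t$ and
\[
f(k)=k\bigl((n-k)\gb-t\bigr)=k\bigl(\delta+(r-k)\gb\bigr).
\]
Then
\begin{equation}\label{eq:f}
f(k)-f(1)=(k-1)\bigl((n-k-1)\gb-t\bigr).
\end{equation}
Suppose that a point of $\fV_\sigma$ has $\rk\ker\gamma\ge k\ge1$. Then $t\le2(p-k)\gb$ by Lemma \ref{lem:MW}, and hence
\begin{equation}\label{eq:ker}
\delta\ge2\gb,\qquad f(k)-f(1)\ge(k-1)(r+k-1)\gb\ge0 .
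\end{equation}

\begin{proposition}\label{prop:V}
Let $1\le p\le q$ and $\delta\ge0$.
\begin{itemize}
\item[$(1)$] If $\delta\ge2\gb$, then $\kappa(\fV_\sigma\to\fB)\ge2f(1)$.
\item[$(2)$] If $\delta<2\gb$, then $\fV_\sigma\subset\Minj$. In this case $\kappa(\fV_\sigma\to\fB)$ is at least $\delta+1$ if $p=q$, and at least $2m$ if $p<q$, where
\[
m=\min_{1\le j\le r}\{f(j)+r\varepsilon_j\},\qquad\varepsilon_j=j\sigma+1-\lceil j\sigma\rceil .
\]
\end{itemize}
In particular $\kappa(\fV_\sigma\to\fB)\ge2\delta$ whenever $p<q$.
\end{proposition}
\begin{proof}
We use the inclusions $\fV_\sigma\supset\fV_\sigma\cap\Minj\subset\Minj$, together with Propositions \ref{prop:remove} and \ref{prop:inj}.

For the first inclusion apply the rule $\lambda_3$. Passing from $E$ to $E'\oplus E''$ changes neither $\ker\gamma$ nor $\coker\gamma$, so the sum lies in $\fV_\sigma$. If $\ker\gamma$ has rank $k$, then \eqref{eq:chi} and \eqref{eq:ker} give
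\[
-\chi(E',E'')=f(k)-r\,d(\ker\gamma)\ge f(1).
\]
There are no such strata if $\delta<2\gb$.

For the second inclusion apply $\lambda_4$. The sum $E'\oplus E''$ lies in $\Minj$. The rank $j$ of $W''$ satisfies $1\le j\le r$, and
\[
-\chi(E',E'')=f(j)-r\,d(W'')\ge f(j)+r\varepsilon_j\ge m .
\]
If $\delta\ge2\gb$, then \eqref{eq:f} gives $f(j)\ge f(1)$, so $m\ge f(1)$. The last assertion holds because $f(j)\ge\delta$ for $1\le j\le r$.
\end{proof}

\subsection{Semistability}
We return to $\sigma=\mu$, $2\le p\le q$ and $\tau\ge0$, and write
\[
A=f(1)=(n-1)\gb-\tau,\qquad B=4(p-1)\gb .
\]

\begin{proposition}\label{prop:ss}
Let $h=B$ if $\delta<2\gb$, and $h=\min\{B,\,A+2\tau,\,A+4\gb\}$ otherwise. Then $\kappa(\Mss\to\fV_\mu)\ge2h$.
\end{proposition}
\begin{proof}
Note that $A+2\tau>B$ when $\delta<2\gb$. So $A+2\tau\ge h$ in all cases.

We begin with an estimate that will be used twice. Let $E\in\fV_\mu$, and let $E'\subset E$ have $\ker\gamma'\le0$ and $\coker\gamma'\ge0$. Suppose that $k=p'-q'\ge0$, $q'\ge1$ and $p''\ge1$. Lemma \ref{lem:MW} gives $t'\le2\gb q'$, so by \eqref{eq:chi}
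\begin{equation}\label{eq:key}
-\chi(E',E'')\ge\gb n'n''-2\gb rq'-k\tau=4\gb q'p''+f(k)\ge h .
\end{equation}
To see the last inequality, note that for $k=0$ we have $4\gb p'p''\ge B$. For $k\ge1$ we apply \eqref{eq:ker}, which gives $\delta\ge2\gb$ and the lower bound $A+4\gb$.

Let $\fX\subset\fV_\mu$ be defined by $\coker\beta\ge0$. Let $\fU\subset\fV_\mu$ be the locus where $(V,\theta)$ has no quotient with $d<0$. Quotients of $\coker\beta$ are quotients of $(V,\theta)$. So $\fU\subset\fX$, and also $\Mss\subset\fX$.

\emph{The inclusions of $\fU$.} Apply $\lambda_2$ to a point $E$ of $\fV_\mu\setminus\fU$. We check that $E'\oplus E''$ lies in $\fV_\mu$. We have $\ker\gamma'\subset\ker\gamma$, and $\coker\gamma'$ is torsion. Subsheaves of $\ker\gamma''$ are $\theta$-invariant in $V''$, so they have $d\le0$. Finally $\coker\gamma''$ is a quotient of $\coker\gamma$.

If $E\in\fX$, then the sum also lies in $\fX$. Indeed, quotients of $\coker\beta'$ are quotients of $(V',\theta)$, and $\coker\beta''$ is a quotient of $\coker\beta$.

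Here $p'\ge q'$ and $p''\ge1$. Also $d(V')>d(V)\ge0$, so $V'\not\subset\ker\gamma$ and $q'\ge1$. Thus \eqref{eq:key} applies, and both $\fU\to\fV_\mu$ and $\fU\to\fX$ have $\kappa\ge2h$. By \eqref{eq:three}, so does $\fX\to\fV_\mu$.

\emph{The inclusion $\Mss\subset\fX$.} Apply $\lambda_1$ to an unstable $E\in\fX$. The conditions on kernels pass from $E$ to $E'$, and they hold for $E''$ because it has no subobject with $d>0$. Dually, the conditions on cokernels hold for both. So $E'\oplus E''\in\fX$. Moreover $\ker\beta''\le0$, and Lemma \ref{lem:MW} gives
\[
t'\le2\gb\min\{p',q'\},\qquad t''\ge-2\gb\min\{p'',q''\}.
\]
We have $q'\ge1$ because $\ker\gamma\le0$, and $p''\ge1$ because $\coker\gamma\ge0$. There are four cases.
\begin{itemize}
\item If $r'\le0$, then \eqref{eq:key} applies.
\item If $p'=0$, then $t'<0$, and $-\chi\ge\gb q'(n-q')+q'\tau\ge A+2\tau$.
\item If $r'>0$, $p'\ge1$ and $r''\ge0$, then
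\[
-\chi\ge\gb(n'n''-2p'r''-2p''r')=\gb(4p'p''+r'r'')\ge B .
\]
\item If $r''=-k<0$, then $t'\le\tau+2\gb q''$, and
\[
-\chi\ge\gb n'n''-2\gb rq''+k\tau=4\gb p'q''+\gb k(n-k)+k\tau\ge A+2\tau .
\]
\end{itemize}
Proposition \ref{prop:remove} completes the proof.
\end{proof}

\subsection{Varying $\sigma$}
In the range of Theorem B(4) the bound of Proposition \ref{prop:V} can be improved. Put $A_1=A+r(\mu-\lfloor\mu\rfloor)+p-1$, so that $A_1\le A+q-1$.

\begin{proposition}\label{prop:walls}
Let $2\le p<q\le g$, $\mu\notin\Z$ and $\tau\le2(p-1)\gb-q$. Then $\kappa(\fV_\mu\to\fB)\ge2A_1$.
\end{proposition}
\begin{proof}
We let $\sigma$ decrease from $\mu$. Then $t=\tau-r(\mu-\sigma)$ and $f(1)=A+r(\mu-\sigma)$. For $\sigma\le\mu-q$, Proposition \ref{prop:V} gives $\kappa(\fV_\sigma\to\fB)\ge2A_1$.

The stack $\fV_\sigma$ changes only at rational numbers with denominator at most $q$. At such a value it contains the stacks $\fV_{\sigma^\pm}$ for the nearby values above and below. By \eqref{eq:three}, it suffices to show that both inclusions have $\kappa\ge2A_1$ whenever $\sigma\le\mu$.

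The complement of $\fV_{\sigma^+}$ is stratified by $\lambda_6$, and that of $\fV_{\sigma^-}$ by $\lambda_5$. In both cases one of $E',E''$ is a single semistable bundle of slope $\sigma$ and some rank $k$. We have $E'\oplus E''\in\fV_\sigma$ and $-\chi=f(k)$.

Let $k\ge2$. We claim that $f(k)-f(1)\ge q-1$, so that $f(k)\ge A_1$. For $\lambda_5$ this follows from \eqref{eq:ker} and $\gb\ge q-1$. For $\lambda_6$ we use \eqref{eq:f}. If $k\le r+1$, then $(n-k-1)\gb-t\ge2(p-1)\gb-\tau\ge q$. If $k\ge r+2$, then $t\le2(q-k)\gb$ by Lemma \ref{lem:MW}, so $(n-k-1)\gb-t\ge\gb$.

Let $k=1$, and call the line bundle $L$. Then $\sigma$ is an integer, so $f(1)\ge A_1-(p-1)$. By Proposition \ref{prop:remove}(2) it remains to show that $\kappa(Z^\sharp\to Z)\ge2p-2$. We now indicate ranks in the notation.

For $\lambda_6$ we have $Z=\Bun_1\times\fV_{\sigma^+}(p,q-1)$, and Serre duality gives $\Ext^2(E',E'')^*=\Hom(L,\ker\gamma')$. A non-zero map here is the inclusion of a subbundle, since $d(L)=0$ and $\ker\gamma'\le0$. Scale $\beta$ to zero, and then scale to zero the class of the extension of triples defined by $L$. This gives
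\[
Z^\sharp\simeq\Bun_1\times\fV_{\sigma^+}(p-1,q-1).
\]
By Proposition \ref{prop:V} and the hypothesis on $\tau$, both stacks $\fV_{\sigma^+}$ map to the corresponding stacks of pairs of bundles with $\kappa\ge2q-1$. On those stacks, $Z^\sharp\to Z$ becomes the map which adds $L$ to a bundle of rank $p-1$. Its homotopy fibre is the space of sections of an $S^{2p-1}$-bundle over $X$, which is $(2p-4)$-connected. So \eqref{eq:three} gives $\kappa(Z^\sharp\to Z)\ge2p-2$.

For $\lambda_5$ we have $Z=\Bun_1\times\fV_{\sigma^-}(p-1,q)$ and $\Ext^2(E',E'')^*=\Hom(\coker\gamma'',L)$. Non-zero maps are now surjective, and $Z^\sharp\simeq\Bun_1\times\fV_{\sigma^-}(p-1,q-1)$. The same argument applies, with the sphere $S^{2q-1}$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

To bound $\kappa$ from above we exhibit non-zero rational cohomology classes on $\fB$ which vanish on $\Mss$.

\subsection{Large Toledo invariant}

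\begin{proposition}\label{prop:up1}
Let $\delta<2\gb$. Then $\kappa\le\delta+1$ if $p=q$, and $\kappa\le2m$ if $p<q$.
\end{proposition}
\begin{proof}
In this range $\gamma$ is injective on $\Mss$. Suppose that $p=q$. The map $\fB\to\Bun_1^\delta$ given by $\det V^{-1}\otimes\det(WK)$ has a section, so it is injective on cohomology. On $\Mss$ it factors through $\Sym^\delta X$, by means of $\det\gamma$. Since $\delta+1\le2g$, Macdonald's formula \cite{Ma} gives $b_{\delta+1}(\Sym^\delta X)<b_{\delta+1}(\Bun_1^\delta)$. Hence some class of degree $\delta+1$ is killed.

Suppose that $p<q$, and let $j$ attain the minimum defining $m$. The stack of injective triples is smooth and is weakly equivalent to $\fB$. Consider its $\lambda_4$-stratum with $\rk W''=j$ and $d(W'')=-\varepsilon_j$. This is the preimage of a stratum of $\Coh_r$ under a smooth map, so it is smooth of codimension $m$. It is non-empty: take $\coker\gamma=Q'\oplus W''$ with both summands semistable, where $Q'$ is a torsion sheaf if $j=r$.

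The cycle class of the closure of this stratum vanishes on $\Mss$. At a split point, the group $\C^*$ scaling $W''$ acts with a single non-zero weight on the normal space $\Ext^1(Q',W'')$. So the class restricts to a non-zero Euler class on $B\C^*$.
\end{proof}

\subsection{Line bundle quotients}
The remaining classes are relations of Mumford's type (cf.\ \cite{AB,HT}): the Chern classes of a vector bundle vanish above its rank.

For a $K$-theory class $R$, put $c_z(R)=\sum_ic_i(R)z^{\rk R-i}$. Then $c_{\rk R+1}(R)$ is the coefficient of $z^{-1}$. Let $\mathcal L$ be a normalized Poincar\'e bundle on $X\times\Pic^\ell$. The theta class satisfies $\int\Theta^g=g!$, and $c_1(\mathcal L)^2=-2\Theta\,[\mathrm{pt}]$. For a fixed bundle $F$, Grothendieck--Riemann--Roch gives
\begin{equation}\label{eq:GRR}
c_z\bigl(R\Gamma(\mathcal L^{\pm1}\otimes F)\bigr)=z^{\chi}\exp(-\rk F\cdot\Theta/z),
\end{equation}
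where $\chi$ is the Euler characteristic. Tensoring by a line bundle of class $y$ replaces $z$ by $z+y$.

\begin{proposition}\label{prop:up2}
Let $\delta\ge2\gb$. Then $\kappa\le2(A+n)$. If $p<q$ and $\mu\notin\Z$, then $\kappa\le2A_1$.
\end{proposition}
\begin{proof}
Let $\ell=\lceil\mu\rceil-1$ and $\varepsilon=\mu-\ell$. Let $D$ be an effective divisor of degree $j>\varepsilon$. For $L\in\Pic^\ell$ consider the complex
\[
\Hom(W,L)\xrightarrow{\ \gamma\ }\Hom(V,L)\otimes K(D).
\]
Its $\mathbb H^0$ is $\Hom(\coker\gamma,L)$, and its $\mathbb H^2$ is dual to $\Hom(L(D),\ker\gamma)$. Both vanish on $\Mss$. So $\mathbb H^1$ is a vector bundle on $\Pic^\ell\times\Mss$, of rank $\rho=n\gb-\tau+r\varepsilon+jp$. Its $K$-theory class $R$ is defined on $\Pic^\ell\times\fB$.

First fix $D$ of degree $2$. The class $\zeta=\int_{\Pic}c_{\rho+1}(R)$ vanishes on $\Mss$. Its degree is $2N$, where $N=A+r\varepsilon+2p\le A+n$.

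Restrict $\zeta$ to $B\C^*$, where $\C^*$ scales a line summand $L_1$ of $W$. Let $w$ be the equivariant class of $L_1^*$, and put $\chi_1=\chi(L_1^*L)$. We can make $\chi_1$ any integer. With $u=w/z$ and $s=r-1+(1+u)^{-1}$, formula \eqref{eq:GRR} gives
\[
c_z(R)=z^\rho(1+u)^{-\chi_1}\exp(s\Theta/z).
\]
So $\zeta$ restricts to $w^N$ times the coefficient of $u^N$ in $(1+u)^{-\chi_1}F(u)$, where $F=s^g$. This coefficient is a polynomial in $\chi_1$, and it is non-zero provided that $F$ vanishes to order at most $N$ at $u=0$. The order is $0$ if $r>0$, and it is $g\le N$ if $r=0$. Hence $\zeta\ne0$.

If $\mu\notin\Z$ we may take $D=x$, let $x$ vary in $X$, and integrate over $\Pic^\ell\times X$. Then $N=A_1$. The pole at $x$ contributes the summand $V^*\otimes\mathcal L$ to $R$, and
\[
\int_Xc_z(V^*\otimes\mathcal L)=(p\ell-a)z^{p-1}-p(p-1)\Theta z^{p-2}.
\]
The same computation therefore applies with $F=(p\ell-a)s^g-p(p-1)g\,s^{g-1}$. Since $r>0$ and $p\ell<p\mu\le a$, we have $F(0)<0$.
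\end{proof}

\subsection{Invariant line subbundles}

\begin{proposition}\label{prop:up3}
We always have $\kappa\le2B+6(p-1)$. Suppose that $\tau>2(p-2)\gb+2$, and that either $p\ge3$ or $a\ne2\lfloor\mu\rfloor+2$. Then $\kappa\le2B$.
\end{proposition}
\begin{proof}
Let $E$ be semistable and let $V'\subset V$ be a $\theta$-invariant subbundle. Let $W'$ be the saturation of $\gamma(V')K^{-1}$. Then $d(V')+d(W')\le0$, and $d(V')-d(W')\le2\gb p'$ by Lemma \ref{lem:MW}. So $d(V')\le\gb p'$.

In particular, invariant line subbundles have $d\le\gb$, and line bundle quotients of $(V,\theta)$ have $d\ge\tau/2-(p-1)\gb$. Applying the first bound to the dual Higgs bundle shows that these quotients also have $d\ge-\gb$.

Take $j=3$ for the first assertion and $j=0$ for the second. Fix $x\in X$, and put $D=K^2(jx)$, $e=\deg D=4\gb+j$ and $\ell=\lfloor\mu\rfloor+\gb+1$. Let $P=\mathbb P(\C\oplus H^0(D))$, which has dimension $e-\gb$. For $L\in\Pic^\ell$ and $[s:\alpha]\in P$ consider
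\[
L^{-1}V\xrightarrow{\ s\theta-\alpha\ }L^{-1}V\otimes D\otimes\mathcal O_P(1).
\]
A non-zero element of $\mathbb H^0$ would give an invariant line subbundle with $d>\gb$. A non-zero element of $(\mathbb H^2)^*$ would give a line bundle quotient of $(V,\theta)$ of degree at most $\ell-2\gb-j$, hence with $d\le1-\gb-j$. Both are impossible on $\Mss$.

So $\mathbb H^1$ is a vector bundle of rank $pe$, whose class $R$ is defined on $\Pic^\ell\times P\times\fB$. The class $\zeta=\int_{\Pic\times P}c_{pe+1}(R)$ has degree $2(p-1)e$ and vanishes on $\Mss$.

Restrict $\zeta$ to $B(\C^*)^p$ at a bundle $V=\bigoplus L_i$, with equivariant parameters $y_i$. Put $k_i=\deg L_i-\ell$, $z_i=z+y_i$, $\eta=c_1(\mathcal O_P(1))$ and $v=e-2\gb-1\ge1$. By \eqref{eq:GRR}, the restriction is the coefficient of $z^{-1}\eta^v$ in
\[
\prod_iz_i^e\Bigl(1+\frac\eta{z_i}\Bigr)^{k_i+e-\gb}\cdot
\Bigl(\sum_i\frac1{z_i(z_i+\eta)}\Bigr)^g .
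\]
The coefficient of $\eta^v$ is a rational function of $z$. Its pole at $z_i=0$ has order at most $2g+v-e=1$. Summing the residues gives
\[
\sum_i\binom{k_i+v}{v}\prod_{l\ne i}(y_l-y_i)^e .
\]

If $p\ge3$, choose $k_1=0$ and set $y_2=\dots=y_p=0$. The sum is then $(-y_1)^{(p-1)e}\ne0$. If $p=2$, the sum is $(y_2-y_1)^e$ times $\binom{k_1+v}{v}-\binom{-k_2-1}{v}$, where $k_1+k_2=a-2\ell$. This vanishes for all $k_1$ only if $k_1+k_2=-v-1$, that is, if $a=2\lfloor\mu\rfloor+2-j$. For $j=3$ this cannot happen, because $a\ge2\mu$. For $j=0$ it has been excluded.
\end{proof}

\section{Main results}\label{sec:main}

Throughout this section $2\le p\le q$ and $0\le\tau\le\tau_M$. By Propositions \ref{prop:compare} and \ref{prop:ss},
\begin{equation}\label{eq:lower}
\kappa\ge\min\{2h,\ \kappa(\fV_\mu\to\fB)\}.
\end{equation}

\subsection{Spaces of representations}

\begin{theorem}\label{thm:A}
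With $\kappa_0$ as in Theorem A, we have $\kappa_0\le\kappa\le\kappa_0+2n$.
\end{theorem}
\begin{proof}
Recall that $f(1)=A=\delta+(r-1)\gb$ and $f(r)=r\delta$.

Suppose that $\delta\ge2\gb$. If $p=q$ then $A\le B$, and if $p<q$ then $r\delta\ge A$. In both cases $\kappa_0=2\min\{A,B\}$. The lower bound follows from \eqref{eq:lower} and Proposition \ref{prop:V}. If $\kappa_0=2A$, the upper bound is Proposition \ref{prop:up2}.

Suppose that $\delta<2\gb$. If $p=q$, then $\kappa_0=\delta$ and $2B>\delta+1$. So \eqref{eq:lower} and Propositions \ref{prop:V} and \ref{prop:up1} give $\kappa=\delta+1$. If $p<q$, the same results give
\begin{equation}\label{eq:top}
2\min\{m,B\}\le\kappa\le2m .
\end{equation}
Since $f$ is concave and $0<\varepsilon_j\le1$, we have $0\le m-\min\{f(1),f(r)\}\le r$. This gives the lower bound, and it gives the upper bound unless $\kappa_0=2B$.

Finally, suppose that $\kappa_0=2B$. Then $B\le A$, so $n\ge4p-3$. By Proposition \ref{prop:up3}, $\kappa\le2B+6(p-1)\le\kappa_0+2n$.
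\end{proof}

\begin{theorem}\label{thm:B}
In cases $(1)$--$(4)$ of Theorem B, the value of $\kappa$ is $\delta+1$, $2\min\{m,B\}$, $2B$ and $2A_1$ respectively.
\end{theorem}
\begin{proof}
Case (1) was obtained in the preceding proof.

For $p=2$, the equality $a=2\lfloor\mu\rfloor+2$ forces $a$ to be even and $\tau=2(a-2\mu)\le4$. In case (2) we have $\tau>2(p-1)\gb$, so this equality can hold only in the excluded case. In case (3) it cannot hold. Thus Proposition \ref{prop:up3} gives $\kappa\le2B$ in both cases. Case (2) now follows from \eqref{eq:top}. In case (3) the upper bound on $\tau$ says that $B\le A$, so $\kappa_0=2B$ and Theorem \ref{thm:A} applies.

In case (4), each of $B$, $A+2\tau$ and $A+4\gb$ is at least $A_1$. So \eqref{eq:lower} and Proposition \ref{prop:walls} give $\kappa\ge2A_1$. Proposition \ref{prop:up2} gives the reverse inequality.
\end{proof}

\subsection{Homotopy groups and moduli spaces}

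\begin{corollary}
Let $H=\U(p)\times\U(q)$.
\begin{itemize}
\item[$(1)$] For $1\le k\le\kappa-2$ we have $\pi_k\Hom(a,b)\cong\pi_k(H)^{2g}\oplus\pi_{k+1}(H)$.
\item[$(2)$] If $\delta\ge3$, then $\pi_1\mathcal M(a,b)\cong\Z^{4g}$.
\item[$(3)$] Suppose that $p+q$ and $a+b$ are coprime, and let $\mathcal G$ be the $H$-gauge group. Then the classifying map $\mathcal M(a,b)\to B(\mathcal G/\U(1))$ is $(\kappa-1)$-connected and not $\kappa$-connected.
\end{itemize}
\end{corollary}
\begin{proof}
(1) The components of $\Map_*(X,BH)$ are homotopy equivalent to each other, and the suspension of $X$ is homotopy equivalent to a wedge of $2g$ two-spheres and one three-sphere.

(2) Here $\kappa\ge\kappa_0\ge3$. So the space $\mathcal S$ of Proposition \ref{prop:compare} has fundamental group $\Z^{4g}$, and $(\det V,\det W)$ maps it isomorphically to $\pi_1(\Pic^a\times\Pic^b)$. This isomorphism factors through $\pi_1\mathcal M(a,b)$. The map $\pi_1\mathcal S\to\pi_1(\mathcal S/H)$ is surjective, because $H$ is compact and connected.

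(3) The group $\mathcal G/\U(1)$ acts freely on the space of solutions to Hitchin's equations, with quotient $\mathcal M(a,b)$. So this space of solutions is the homotopy fibre of the classifying map. It is also the homotopy fibre of $\mathcal S\to\Map_*(X,BH)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AHR} J. Alper, J. Hall and D. Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. 191 (2020).
\bibitem{AHH} J. Alper, D. Halpern-Leistner and J. Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. 234 (2023).
\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London A 308 (1983).
\bibitem{BGL} E. Bifet, F. Ghione and M. Letizia, \emph{On the Abel--Jacobi map for divisors of higher rank on a curve}, Math. Ann. 299 (1994).
\bibitem{Br} T. Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003).
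\bibitem{BGG1} S. B. Bradlow, O. Garc\'\i a-Prada and P. B. Gothen, \emph{Surface group representations and $\U(p,q)$-Higgs bundles}, J. Differential Geom. 64 (2003).
\bibitem{BGG2} S. B. Bradlow, O. Garc\'\i a-Prada and P. B. Gothen, \emph{Homotopy groups of moduli spaces of representations}, Topology 47 (2008).
\bibitem{BGGH} S. Bradlow, O. Garc\'\i a-Prada, P. Gothen and J. Heinloth, \emph{Irreducibility of moduli of semistable chains and applications to $\U(p,q)$-Higgs bundles}, arXiv:1703.06168.
\bibitem{DU} G. Daskalopoulos and K. Uhlenbeck, \emph{An application of transversality to the topology of the moduli space of stable bundles}, Topology 34 (1995).
\bibitem{GHS} O. Garc\'\i a-Prada, J. Heinloth and A. Schmitt, \emph{On the motives of moduli of chains and Higgs bundles}, J. Eur. Math. Soc. 16 (2014).
\bibitem{Go} P. B. Gothen, \emph{Topology of $\U(2,1)$ representation spaces}, Bull. London Math. Soc. 34 (2002).
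\bibitem{GK} P. B. Gothen and A. D. King, \emph{Homological algebra of twisted quiver bundles}, J. London Math. Soc. 71 (2005).
\bibitem{HL} D. Halpern-Leistner, \emph{On the structure of instability in moduli theory}, arXiv:1411.0627.
\bibitem{HT} T. Hausel and M. Thaddeus, \emph{Relations in the cohomology ring of the moduli space of rank 2 Higgs bundles}, J. Amer. Math. Soc. 16 (2003).
\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.
\bibitem{Ma} I. G. Macdonald, \emph{Symmetric products of an algebraic curve}, Topology 1 (1962).
\bibitem{MS} S. Mozgovoy and O. Schiffmann, \emph{Counting Higgs bundles and type A quiver bundles}, Compos. Math. 156 (2020).
\bibitem{No} B. Noohi, \emph{Homotopy types of topological stacks}, Adv. Math. 230 (2012).
\bibitem{Ra} D. A. Ramras, \emph{The stable moduli space of flat connections over a surface}, Trans. Amer. Math. Soc. 363 (2011).
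\bibitem{RS} R. W. Richardson and P. J. Slodowy, \emph{Minimum vectors for real reductive algebraic groups}, J. London Math. Soc. 42 (1990).
\bibitem{Sch} G. W. Schwarz, \emph{The topology of algebraic quotients}, in Topological Methods in Algebraic Transformation Groups, Birkh\"auser, 1989.
\bibitem{Si} C. T. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I, II}, Publ. Math. IH\'ES 79, 80 (1994).
\bibitem{Sm} S. Smale, \emph{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. 8 (1957).
\bibitem{WW} R. A. Wentworth and G. Wilkin, \emph{Cohomology of $\U(2,1)$ representation varieties of surface groups}, arXiv:1109.0197.
\end{thebibliography}

\end{document}
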